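\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rH}{\mathrm H}
\newcommand{\Fbar}{\overline{\bF}_p}
\newcommand{\Kbar}{\overline K}
\newcommand{\Lbar}{\overline L}
\newcommand{\Qlbar}{\overline{\bQ}_\ell}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
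\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divisor}{div}

\title[Open homomorphisms of Galois groups of function fields]{Open homomorphisms between Galois groups of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hom-form of Grothendieck's birational anabelian conjecture for function fields of curves over finite fields. We prove that an open homomorphism $G_K\to G_L$ over $G_{\bF_p}$ comes from a field embedding as soon as it maps decomposition groups into decomposition groups. This establishes the function field analogue of Uchida's criterion of 1981 and removes the rigidity and properness hypotheses from the theorems of Sa\"idi and Tamagawa. It suffices to impose the local condition on a set of places which may be arbitrarily sparse, or to replace it by a condition on Tate modules of elliptic curves. With no local hypothesis at all, we show that the induced partial map on places has finite fibres. The conjecture in full generality is not proved here.
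\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Neukirch and Uchida, every isomorphism between the absolute Galois groups of two global fields is induced by an isomorphism of fields; see \cite{Uch77} for function fields and \cite[Chapter~XII]{NSW}. Grothendieck \cite{Gro83} predicted that open homomorphisms correspond in the same way to embeddings of fields.

Fix a prime $p$ and let $K$ and $L$ be global function fields of characteristic $p$. Choose algebraic closures $\Kbar$ and $\Lbar$, both containing $\Fbar$, and write $G_K=\Aut(\Kbar/K)$ and $G_L=\Aut(\Lbar/L)$. Throughout the paper,
\[
    \varphi\colon G_K\longrightarrow G_L
\]
is a continuous open homomorphism \emph{over $G_{\bF_p}$}, i.e.\ one which commutes with the projections to $\Gal(\Fbar/\bF_p)$. We call $\varphi$ \emph{geometric} if there is a field isomorphism $\iota\colon\Lbar\to\Kbar$ with
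\begin{equation}
\label{eq:equivariant}
    \iota(\varphi(g)f)=g\,\iota(f)\qquad(g\in G_K,\ f\in\Lbar).
\end{equation}
After composition with a power of the Frobenius map $z\mapsto z^p$, such an $\iota$ embeds $L$ into $K$.

\begin{conj}[Hom-form for global function fields]
\label{conj:hom}
    Every such $\varphi$ is geometric.
\end{conj}

For number fields, Uchida \cite{Uch81} proved the corresponding statement for homomorphisms which respect decomposition groups. Hoshi \cite{Hos} showed that compatibility with the cyclotomic characters is enough, and a recent preprint \cite{OAI26} removes all hypotheses; see \cite{Mao26} for an $m$-step solvable version. For function fields, even the analogue of Uchida's criterion has, to our knowledge, remained open. Sa\"idi and Tamagawa \cite{ST11} proved Conjecture~\ref{conj:hom} for two classes of homomorphisms, both of which are assumed to respect \emph{all} decomposition groups. The first class is \emph{strictly rigid}: decomposition groups are mapped isomorphically onto open subgroups of decomposition groups. The second is \emph{proper and inertia-rigid}: the induced map on places has finite fibres, and the maps on tame inertia groups are positive integer multiples of one fixed isomorphism. The corresponding problem for fundamental groups of proper curves is related to descent obstructions by Creutz and Voloch \cite{CV24}.

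We show that none of these additional hypotheses is needed. Let $\Sigma_\varphi$ be the set of places of $K$ whose decomposition groups are mapped by $\varphi$ into decomposition groups of $G_L$. We call a set of places of $K$ \emph{thick} if the accumulation points of its Frobenius elements form a set of positive Haar measure inside $G_{K\bF_{p^2}}$ (Definition~\ref{def:thick}).

\begin{thm}[Criteria for geometricity]
\label{mainthm:criteria}
    The following are equivalent.
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:geometric} The homomorphism $\varphi$ is geometric.
        \item\label{item:all} Every place of $K$ belongs to $\Sigma_\varphi$.
        \item\label{item:thick} The set $\Sigma_\varphi$ is thick.
        \item\label{item:compatible} For every elliptic curve $E$ over $L\bF_{p^2}$, the representations $\varphi^*V_\ell E$ of $G_{K\bF_{p^2}}$, for $\ell\neq p$, form a rational compatible system.
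    \end{enumerate}
    If they hold, the isomorphism $\iota$ in \eqref{eq:equivariant} is unique up to an integral power of Frobenius.
\end{thm}

Condition~\ref{item:compatible} means that for any two primes different from $p$, the two representations are unramified at almost all places and have the same Frobenius polynomial in $\bQ[T]$ there. The implication \ref{item:all}$\Rightarrow$\ref{item:geometric} is the analogue of Uchida's criterion, and \ref{item:compatible}$\Rightarrow$\ref{item:geometric} can be seen as an analogue of Hoshi's. Condition~\ref{item:thick} asks for much less than~\ref{item:all}:

\begin{cor}[Few places suffice]
\label{maincor:sparse}
    The homomorphism $\varphi$ is geometric, and in particular injective, in each of the following cases:
    \begin{enumerate}[label=(\roman*)]
        \item $\Sigma_\varphi$ contains infinitely many places from every Chebotarev class;
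        \item the places in $\Sigma_\varphi$ of even degree over $\bF_p$ have positive upper Dirichlet density.
    \end{enumerate}
\end{cor}

A set as in (i) can have an arbitrarily slowly growing counting function. Our second theorem shows that the finiteness condition in the definition of properness always holds.

\begin{thm}[Finiteness of fibres, Section~\ref{sec:fibres}]
\label{mainthm:fibres}
    For every $\varphi$, the induced map from $\Sigma_\varphi$ to the set of places of $L$ is surjective with finite fibres.
\end{thm}

We do not prove Conjecture~\ref{conj:hom} itself. The set $\Sigma_\varphi$ is always infinite, but we cannot show that it is always thick; see Remark~\ref{rem:what-remains}.

\subsection{From decomposition groups to rational functions}

Pulling back Kummer classes attaches to each $f\in L^\times$ an element $\kappa(f)$ of the prime-to-$p$ completion of $K^\times$. We would like it to be a rational function. Three things could go wrong: $\kappa(f)$ could have infinitely many zeros, the relation $\kappa(f)+\kappa(1-f)=1$ is only known modulo the places in $\Sigma_\varphi$, and the multiplicities of $\kappa(f)$ are only profinite integers.

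To deal with the first problem, we arrange that the zeros of $f$ are supersingular points of a complete family of abelian surfaces, and use that the Newton polygon of an $\ell$-adic sheaf on a curve jumps only finitely often. For the second, Drinfeld's work turns an elliptic curve with parameter $f^N$ into an elliptic curve over $K$. Its parameter $y\in K$ has the same zeros, ones and poles as $f^N$, with multiplicities at the zeros and poles divisible by $N$. For suitable $N$ this forces $y$ to take the value $1$ at any prescribed place which is not a zero or pole of $f$, so that place lies in $\Sigma_\varphi$. For the third, we solve the unit equation with profinite exponents by comparing two of its Frobenius twists.

Pulling back Tate modules along a homomorphism not known to be geometric, and then applying modularity, is an idea used over number fields by Helm--Voloch \cite{HV11} and Stix \cite{Sti15}.

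\subsection{Organisation of the paper}

Section~\ref{sec:places} contains the local theory and the basic properties of Kummer classes and thick sets. Theorem~\ref{mainthm:fibres} is proved in Section~\ref{sec:fibres}. In Section~\ref{sec:elliptic} we show that each of \ref{item:thick} and \ref{item:compatible} implies \ref{item:all}. Section~\ref{sec:unit-equation} treats the unit equation, and in Section~\ref{sec:reconstruction} we construct the field embedding.

\section{Places and Kummer classes}
\label{sec:places}

Let $C/\bF_q$ be the smooth projective geometrically connected curve with function field $K$, and let $Y$ be the corresponding curve for $L$. For a place $v$ of $K$ we write $k_v$ for the residue field, $q_v$ for its order, and $I_v\subseteq D_v$ for the inertia and decomposition groups of a chosen extension $\bar v$ to $\Kbar$. The residue field of $\bar v$ is identified with $\Fbar\subseteq\Kbar$. The letter $\ell$ always denotes a prime different from $p$, and $\bZ'\coloneqq\prod_{\ell\neq p}\bZ_\ell$.

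If $K'/K$ and $L'/L$ are finite extensions with $\varphi(G_{K'})\subseteq G_{L'}$, the induced map $G_{K'}\to G_{L'}$ is again an open homomorphism over $G_{\bF_p}$. We call it a \emph{restriction} of $\varphi$.

\subsection{Local theory}

The results of this subsection are of a standard kind; compare \cite[\S2]{ST11}. Let $v\in\Sigma_\varphi$. The group $\varphi(D_v)$ is non-trivial, as it has open image in $G_{\bF_p}$. Decomposition groups of distinct places of $\Lbar$ intersect trivially \cite[\S XII.1]{NSW}, so there is a unique place $\bar w=\varphi(\bar v)$ of $\Lbar$ with $\varphi(D_v)\subseteq D_w$. Inertia groups are the kernels of the maps from decomposition groups to $G_{\bF_p}$, hence $\varphi(I_v)\subseteq I_w$. By uniqueness,
\begin{equation}
\label{eq:places-equivariant}
    \varphi(g\bar v)=\varphi(g)\,\varphi(\bar v)\qquad(g\in G_K).
\end{equation}
We thus obtain a map $v\mapsto\varphi(v)$ on places, and a $G_{\bF_q}$-equivariant map $P\mapsto\varphi(P)$ from the geometric points of $C$ above $\Sigma_\varphi$ to $Y(\Fbar)$. For $f\in L$ and $v\in\Sigma_\varphi$ we write $f(v)\in\bP^1(k_v)$ for the value of $f$ at $\varphi(v)$. If $\varphi'$ is a restriction of $\varphi$, the places above $v$ belong to $\Sigma_{\varphi'}$ and are mapped to places above $\varphi(v)$.

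\begin{thm}[{Koenigsmann \cite{Koe03}, \cite[Theorem~5.4.3]{EP05}}]
\label{thm:koenigsmann}
    Let $F$ be a field. Suppose that a Sylow $\ell$-subgroup of $G_F$ has a non-trivial closed abelian normal subgroup, and is neither procyclic nor isomorphic to $\bZ_2\rtimes\bZ/2\bZ$. Then $F$ carries a non-trivial henselian valuation.
\end{thm}

\begin{lemma}
\label{lem:outside-sigma}
    If $v\notin\Sigma_\varphi$, then $\varphi(I_v)$ is a pro-$p$ group.
\end{lemma}

\begin{proof}
    Suppose that a Sylow $\ell$-subgroup $J\cong\bZ_\ell$ of $I_v$ has non-trivial image. Since $G_L$ is torsion-free, $\varphi$ is injective on $J$. A Sylow $\ell$-subgroup $H$ of $D_v$ containing $J$ has the form $J\rtimes\bZ_\ell$, and the action is faithful because $q_v$ has infinite order in $\bZ_\ell^\times$. The kernel of $\varphi|_H$ is normal and meets $J$ trivially. It therefore centralises $J$, and so is trivial. Thus $\varphi(H)\cong H$ is a Sylow subgroup of $\varphi(D_v)$. By Theorem~\ref{thm:koenigsmann}, the fixed field of $\varphi(D_v)$ has a non-trivial henselian valuation, which means that $v\in\Sigma_\varphi$.
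\end{proof}

\subsection{Kummer classes}

Consider the composition
\[
    \kappa\colon L^\times\to\rH^1(G_L,\bZ'(1))\xrightarrow{\varphi^*}\rH^1(G_K,\bZ'(1))=\varprojlim_{p\nmid n}K^\times/K^{\times n},
\]
and let $n_v(f)\in\bZ'$ be the valuation of $\kappa(f)$ at $v$. It describes the restriction of $\kappa(f)$ to $I_v$.

For a finite set $S$ of places of $K$, let $U_S$ be the group of $S$-units. As the class number is finite, the elements of the above limit with valuation zero outside $S$ form the subgroup $U_S\otimes\bZ'$. Evaluation at a geometric point $P$ outside $S$ maps $U_S$ to a finite group of order prime to $p$. It therefore extends to a homomorphism
\[
    U_S\otimes\bZ'\to\Fbar^\times,\qquad\alpha\mapsto\alpha(P).
\]

\begin{lemma}
\label{lem:kummer}
    Let $f\in L^\times$.
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:support} We have $n_v(f)=0$ unless $v\in\Sigma_\varphi$ and $f(v)\in\{0,\infty\}$.
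        \item\label{item:value} Suppose that $\kappa(f)\in U_S\otimes\bZ'$. If $P$ lies above $v\in\Sigma_\varphi\smallsetminus S$ and $f(v)\neq0,\infty$, then $\kappa(f)(P)=f(\varphi(P))$.
        \item\label{item:nonzero} If $f$ is non-constant, then for each $\ell$ there is a place $v$ such that $n_v(f)$ is non-zero in $\bZ_\ell$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $f$ is a unit at $w$, its Kummer class on $D_w$ is inflated from the Kummer class of $f(w)$ on $D_w/I_w\subseteq G_{\bF_p}$. This gives \ref{item:value} and, together with Lemma~\ref{lem:outside-sigma}, also \ref{item:support}.

    A non-constant $f$ has a class of infinite order in $\rH^1(\varphi(G_K),\bZ_\ell(1))$, because $\varphi(G_K)$ is open. Inflation is injective, so the $\ell$-component of $\kappa(f)$ has infinite order. It is thus not contained in $U_\emptyset\otimes\bZ_\ell=\bF_q^\times\otimes\bZ_\ell$, which proves~\ref{item:nonzero}.
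\end{proof}

\begin{lemma}
\label{lem:surjective}
    Every place $w$ of $L$ is the image of a place in $\Sigma_\varphi$.
\end{lemma}

\begin{proof}
    Choose a finite extension $L'/L$ with at least two places above $w$, and a non-constant $f\in L'$ whose divisor is supported on these places. Apply Lemma~\ref{lem:kummer}\ref{item:support} and~\ref{item:nonzero} to a restriction $G_{K'}\to G_{L'}$. We find a place $v'$ of $K'$ which is mapped to a place above $w$ and for which $\varphi(I_{v'})$ is not pro-$p$. The place $v$ below $v'$ lies in $\Sigma_\varphi$ by Lemma~\ref{lem:outside-sigma}, and $\varphi(v)=w$.
\end{proof}

\subsection{Thick sets of places}

\begin{defn}
\label{def:thick}
    Let $\Sigma$ be a set of places of $K$. Let $\Fr(\Sigma)$ be the closed set of those $g\in G_K$ whose image in each finite quotient $\Gal(K'/K)$ lies in the Frobenius class of infinitely many places in $\Sigma$. We say that $\Sigma$ is \emph{thick} if $\Fr(\Sigma)\cap G_{K\bF_{p^2}}$ has positive Haar measure.
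\end{defn}

The places of $K\bF_{p^2}$ above a thick set again form a thick set, since the places which contribute to $\Fr(\Sigma)\cap G_{K\bF_{p^2}}$ are split in $K\bF_{p^2}$. The next lemma is a variant of Rajan's strong multiplicity one theorem \cite{Raj98}.

\begin{lemma}
\label{lem:twist}
    Let $\rho,\rho'\colon G_K\to\GL_2(\Qlbar)$ be continuous, unramified almost everywhere, and of equal determinant. Assume that $\rho$ is irreducible on every open subgroup, and that $\rho$ and $\rho'$ have the same Frobenius trace at almost all places of a thick set $\Sigma$. Then $\rho'\cong\rho\otimes\psi$ for a character $\psi\colon G_K\to\{\pm1\}$.
\end{lemma}

\begin{proof}
    The image $H$ of $\rho\oplus\rho'$ is a compact $\ell$-adic Lie group. By continuity, the two traces agree on $\Fr(\Sigma)$. Hence the locally analytic function $\tr\rho-\tr\rho'$ on $H$ vanishes on a set of positive measure, and so on a coset $hH_0$ of an open normal subgroup. Thus $g\mapsto\tr(\rho(h)\rho(g))$, which is a non-zero matrix coefficient of the irreducible representation $\rho|_{H_0}$, is also a matrix coefficient of $\rho'|_{H_0}$. It follows that $\rho|_{H_0}$ is a constituent of $\rho'|_{H_0}$, so the two are isomorphic. Let $\psi$ be the character by which $H$ acts on the line $\Hom_{H_0}(\rho,\rho')$. Then $\rho'\cong\rho\otimes\psi$, and comparing determinants gives $\psi^2=1$.
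\end{proof}

\section{Newton polygons and finiteness of fibres}
\label{sec:fibres}

A lisse $\Qlbar$-sheaf on a smooth connected curve over a finite field is called \emph{algebraic} if its Frobenius eigenvalues at all closed points are algebraic numbers. After fixing a $p$-adic valuation on $\overline{\bQ}$, such a sheaf has a Newton polygon at each closed point. We use the following consequences of the Langlands correspondence and of Abe's crystalline companions \cite{Abe18}.

\begin{thm}[{\cite[Corollaire~VII.8]{Laf02}, \cite[Theorem~1.3.3]{DK17}}]
\label{thm:newton}
    Let $X$ be a smooth connected curve over a finite field of characteristic $p$.
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:algebraic} Every irreducible lisse $\Qlbar$-sheaf on $X$ becomes algebraic after twisting by a rank one sheaf pulled back from $\bF_p$.
        \item\label{item:semicontinuity} An algebraic lisse sheaf on $X$ has one and the same Newton polygon at all but finitely many closed points. At every closed point, the Newton polygon lies on or above this generic one.
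    \end{enumerate}
\end{thm}

Applying \ref{item:algebraic} to the irreducible constituents, we see that a lisse sheaf is algebraic once its eigenvalues at a single closed point are algebraic.

\begin{lemma}
\label{lem:abelian-surface}
    Let $w\neq w_0$ be places of $L$. There are a finite extension $L'/L$ and an abelian surface $B/L'$ with good reduction everywhere, whose reduction is supersingular at all places above $w$ and ordinary at all places above $w_0$.
\end{lemma}

\begin{proof}
    Take an indefinite quaternion division algebra over $\bQ$ which is split at $p$, and a sufficiently fine level structure prime to $p$. Let $Z$ be a geometrically connected component of the reduction modulo $p$ of the associated Shimura curve \cite{Buz97}. It is a smooth projective curve over a finite field and carries a family of abelian surfaces. The supersingular fibres form a non-empty finite set, and all other fibres are ordinary.

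    By Riemann--Roch there is a non-constant function $h$ on $Z$ whose only pole is supersingular. Enlarge the constant field and choose a constant $c$ which is not the value of $h$ at any supersingular point. Then all zeros of $\pi\coloneqq1/(h-c)$ are supersingular and all its poles are ordinary. Choose $f\in L$ with a zero at $w$ and a pole at $w_0$, and a point $z\in Z(L')$ over a finite extension with $\pi(z)=f$. Since $Z$ is proper, the fibre $B$ at $z$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:fibres}]
    Surjectivity is Lemma~\ref{lem:surjective}. Suppose that infinitely many places in $\Sigma_\varphi$ map to $w$. Choose $v_0\in\Sigma_\varphi$ with $w_0\coloneqq\varphi(v_0)\neq w$, and let $B/L'$ be as in Lemma~\ref{lem:abelian-surface}. Fix $\ell$ and enlarge $L'$ so that $B[\ell]$ is rational. Then $G_{L'}$ acts on $V\coloneqq\rH^1(B_{\Lbar},\bQ_\ell)$ through a pro-$\ell$ group. Let $\varphi'\colon G_{K'}\to G_{L'}$ be a restriction of $\varphi$ and put $\rho\coloneqq\varphi'^*V$.

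    The representation $\rho$ is unramified outside $\Sigma_{\varphi'}$ by Lemma~\ref{lem:outside-sigma}. At $v\in\Sigma_{\varphi'}$ it is unramified because $B$ has good reduction. As $\varphi'$ is a homomorphism over $G_{\bF_p}$, the Frobenius eigenvalues at such a $v$ are those of the reduction of $B$ at $\varphi'(v)$, viewed over $k_v$. So $\rho$ is an algebraic lisse sheaf on the curve with function field $K'$.

    At infinitely many places all slopes of $\rho$ are equal to $1/2$, so its generic Newton polygon is a straight line. At a place above $v_0$ the slopes are $0,0,1,1$. This contradicts Theorem~\ref{thm:newton}\ref{item:semicontinuity}.
\end{proof}

\section{Elliptic curves and roots of unity}
\label{sec:elliptic}

In this section we prove that each of the conditions \ref{item:thick} and \ref{item:compatible} of Theorem~\ref{mainthm:criteria} implies condition~\ref{item:all}. Until the last step, we assume that $K$ and $L$ contain $\bF_{p^2}$.

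\subsection{Pulling back the universal elliptic curve}

Put $(M,\ell_0)=(4,2)$ if $p$ is odd, and $(M,\ell_0)=(3,3)$ if $p=2$. Then $\mu_M\subseteq\bF_{p^2}$ and $(\bZ/M)^\times=\{\pm1\}$. We recall some facts from \cite{KM85}. The compactified modular curve of full level $M$ over $\bF_{p^2}$ has two components, distinguished by the Weil pairing, and each is a projective line with rational cusps. At a cusp, the universal curve is a Tate curve whose parameter is the $M$-th power of a uniformiser. Under the level structure, the subgroup $\mu_M$ of this Tate curve corresponds to a line in $(\bZ/M)^2$, which we call the \emph{label} of the cusp. On each component, the cusps correspond bijectively to the labels.

Fix three labels, and choose on each component the coordinate which sends the three corresponding cusps to $0$, $1$ and $\infty$. Let $x\in L$ be non-constant, and let $E_x/L$ be the elliptic curve with level structure given by the point $x$ of the first component. We study the $G_K$-modules
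\[
    T_\ell\coloneqq\varphi^*T_\ell E_x,\qquad V_\ell\coloneqq T_\ell\otimes\bQ_\ell.
\]
Their determinant is the cyclotomic character. Since $\varphi$ is open, Igusa's theorem \cite{Igu59} shows that the image of $G_K$ contains an open subgroup of $\SL_2(\bZ_\ell)$. Hence $V_\ell$ is absolutely irreducible on every open subgroup.

Call $v$ \emph{cuspidal} if $v\in\Sigma_\varphi$ and $x(v)$ is a cusp. By Theorem~\ref{mainthm:fibres} there are only finitely many cuspidal places.

\begin{lemma}
\label{lem:local-structure}
    The modules $T_\ell$ have the following properties.
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:good} If $v\in\Sigma_\varphi$ is not cuspidal, then $T_\ell$ is unramified at $v$, and the Frobenius trace is an integer independent of $\ell$.
        \item\label{item:unramified} Each $T_\ell$ is unramified almost everywhere, and $T_{\ell_0}$ is unramified at all non-cuspidal places.
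        \item\label{item:cusp} If $v$ is cuspidal, there is an exact sequence of $D_v$-modules
        \[
            0\to\bZ_\ell(1)\to T_\ell\to\bZ_\ell\to0.
        \]
        For $\ell=\ell_0$, the reduction of the submodule modulo $M$ is the label of $x(v)$. If $x(v)\in\{0,\infty\}$, then $(I_v-1)T_\ell=Mn_v(x)\,\bZ_\ell(1)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In \ref{item:good}, the trace is that of the elliptic curve $E_{x(v)}$ over $k_v$. If $v\notin\Sigma_\varphi$, then $I_v$ acts through a pro-$p$ group by Lemma~\ref{lem:outside-sigma}, so it acts trivially on $T_\ell$ as soon as it acts trivially on $T_\ell/\ell$. This is the case for almost all $v$, and for all $v$ if $\ell=\ell_0$. That proves \ref{item:unramified}. For \ref{item:cusp}, pull back the Tate uniformisation of $E_x$ at $w=\varphi(v)$. The group $I_w$ acts through the Kummer character of the Tate parameter. If $x(w)\in\{0,\infty\}$, this is the Kummer character of $x^{\pm M}$.
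\end{proof}

\subsection{An elliptic curve over \texorpdfstring{$K$}{K}}

We need two results on rank two sheaves.

\begin{thm}[{Drinfeld; see \cite[Th\'eor\`eme~VII.6]{Laf02}, \cite[Proposition~19]{SnT18}}]
\label{thm:drinfeld}
    Let $\rho\colon G_K\to\GL_2(\overline{\bQ}_{\ell_0})$ be continuous, irreducible and unramified almost everywhere, with cyclotomic determinant.
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:companions} The Frobenius traces $a_v$ of $\rho$ generate a number field $F$. For each $\ell\neq p$ and each embedding $\tau\colon F\to\Qlbar$ there is a representation $\rho_\tau\colon G_K\to\GL_2(\Qlbar)$ with cyclotomic determinant which is unramified wherever $\rho$ is, with Frobenius traces $\tau(a_v)$.
        \item\label{item:elliptic-curve} If $F=\bQ$ and some inertia group has infinite image, then $\rho$ is isomorphic to $V_{\ell_0}A\otimes\overline{\bQ}_{\ell_0}$ for an elliptic curve $A/K$.
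    \end{enumerate}
\end{thm}

In \ref{item:elliptic-curve} it is enough that almost all $a_v$ are rational, as one may shrink the curve on which $\rho$ is considered.

\begin{prop}
\label{prop:elliptic-curve}
    Assume condition \ref{item:thick} or \ref{item:compatible} of Theorem~\ref{mainthm:criteria}. Then there are an elliptic curve $A/K$ and characters $\psi_\ell\colon G_K\to\{\pm1\}$, with $\psi_{\ell_0}=1$, such that $V_\ell A\cong V_\ell\otimes\psi_\ell$ for all $\ell\neq p$.
\end{prop}

\begin{proof}
    By Lemma~\ref{lem:kummer} and Lemma~\ref{lem:local-structure}\ref{item:cusp}, some inertia group acts on $V_{\ell_0}$ with infinite image. Under condition \ref{item:compatible}, Theorem~\ref{thm:drinfeld}\ref{item:elliptic-curve} provides $A$, and Chebotarev's theorem gives the claim with all $\psi_\ell=1$.

    Now assume that $\Sigma_\varphi$ is thick, and apply Theorem~\ref{thm:drinfeld}\ref{item:companions} to $\rho=V_{\ell_0}$. Let $\tau\colon F\to\Qlbar$ be any embedding. By Lemma~\ref{lem:local-structure}\ref{item:good}, the representations $\rho_\tau$ and $V_\ell$ have the same Frobenius trace at almost all places in $\Sigma_\varphi$. By Lemma~\ref{lem:twist}, they differ by a character with values $\pm1$, so all traces of $\rho_\tau$ lie in $\bQ_\ell$. Hence $\tau(F)\subseteq\bQ_\ell$. Every prime $\ell\neq p$ therefore splits completely in $F$, and $F=\bQ$.

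    Theorem~\ref{thm:drinfeld}\ref{item:elliptic-curve} now yields $A$ with $V_{\ell_0}A\cong V_{\ell_0}$, and Lemma~\ref{lem:twist} applies to the pair $V_\ell$, $V_\ell A$ for every other $\ell$. All these isomorphisms descend from $\Qlbar$ to $\bQ_\ell$.
\end{proof}

\begin{prop}
\label{prop:sharing}
    Under the same assumption, let $N\geq1$ be prime to $p$. There is $y\in K^\times$ such that for every place $v$ of $K$:
    \begin{enumerate}[label=(\alph*)]
        \item\label{item:same-fibres} for $b\in\{0,1,\infty\}$, we have $y(v)=b$ if and only if $v\in\Sigma_\varphi$ and $x(v)=b$;
        \item\label{item:ramified} if $y(v)\in\{0,1,\infty\}$, then $\varphi(I_v)$ is not a pro-$p$ group;
        \item\label{item:same-orders} $v(y)\bZ_\ell=n_v(x)\bZ_\ell$ for all $\ell\mid N$.
    \end{enumerate}
\end{prop}

\begin{proof}
    Let $A$ be as in Proposition~\ref{prop:elliptic-curve}. After an isogeny we may assume that $T_\ell A\cong T_\ell\otimes\psi_\ell$ for the finitely many primes $\ell\mid\ell_0N$. The isomorphism for $\ell_0$ transports the level structure of $E_x$ to a $K$-rational level structure on $A$. Let $y\in K$ be the coordinate of the resulting point, on whichever component it lies. Then $A$ has split multiplicative reduction at $v$ if $y(v)$ is a cusp, and good reduction otherwise. In the first case $I_v$ acts on $T_{\ell_0}$ through an infinite pro-$\ell_0$ group, which proves~\ref{item:ramified}.

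    If $v$ is not cuspidal, then $T_{\ell_0}$ is unramified at $v$, so $y(v)$ is not a cusp. If $v$ is cuspidal, then Frobenius has the eigenvalue $1$ on $T_{\ell_0}$ by Lemma~\ref{lem:local-structure}\ref{item:cusp}. This excludes good reduction, so $y(v)$ is a cusp. Moreover, $\bZ_{\ell_0}(1)$ is the largest submodule of $T_{\ell_0}$ on which $D_v$ acts by the cyclotomic character. Hence $x(v)$ and $y(v)$ have the same label, which proves~\ref{item:same-fibres}.

    In \ref{item:same-orders}, both sides vanish unless $y(v)\in\{0,\infty\}$. In that case $I_v$ acts unipotently on both $T_\ell A$ and $T_\ell$, so $\psi_\ell$ is trivial on $I_v$ and the two $I_v$-modules are isomorphic. Now compare $(I_v-1)T_\ell A=Mv(y)\,\bZ_\ell(1)$ with Lemma~\ref{lem:local-structure}\ref{item:cusp}.
\end{proof}

\subsection{All decomposition groups are respected}

We now drop the assumption on the constant fields.

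\begin{thm}
\label{thm:all-places}
    Assume condition \ref{item:thick} or \ref{item:compatible} of Theorem~\ref{mainthm:criteria}. Then every place of $K$ belongs to $\Sigma_\varphi$.
\end{thm}

\begin{proof}
    By Lemma~\ref{lem:outside-sigma} it suffices to show that no $\varphi(I_v)$ is pro-$p$. Inertia groups do not change under constant field extensions, and both conditions pass to the restriction $G_{K\bF_{p^2}}\to G_{L\bF_{p^2}}$. So we may again assume that $K$ and $L$ contain $\bF_{p^2}$.

    Fix a place $v$ of $K$ and a place $v'\in\Sigma_\varphi$. Choose a non-constant $f\in L$ such that neither $v$ nor $v'$ belongs to
    \[
        S\coloneqq\{u\in\Sigma_\varphi:f(u)\in\{0,\infty\}\}.
    \]
    Write the class number of $K$ as $p^eh$ with $p\nmid h$, and put
    \[
        m\coloneqq(q_v-1)(q_{v'}-1),\qquad N\coloneqq hm.
    \]
    Apply Proposition~\ref{prop:sharing} to $x=f^N$. Since $n_u(x)=Nn_u(f)$ for all $u$, we obtain $\divisor(y)=N\Delta$ for a divisor $\Delta$ of degree zero supported on $S$. Write $p^eh\Delta=\divisor(z)$. Then
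    \[
        y^{p^e}=cz^m\qquad\text{for some }c\in\bF_q^\times.
    \]
    The function $z$ is a unit at $v$ and at $v'$, so $y(v)^{p^e}=c=y(v')^{p^e}$ by the choice of $m$. On the other hand $x(v')=f(v')^N=1$, and hence $y(v')=1$ by Proposition~\ref{prop:sharing}\ref{item:same-fibres}. It follows that $y(v)=1$, and Proposition~\ref{prop:sharing}\ref{item:ramified} finishes the proof.
\end{proof}

\section{The unit equation with profinite exponents}
\label{sec:unit-equation}

This section does not involve $\varphi$. Let $S$ be a finite set of places of $K$, put $U\coloneqq U_S$, and let $C^\circ\coloneqq C\smallsetminus S$.

\begin{thm}
\label{thm:unit-equation}
    Let $\alpha,\beta\in U\otimes\bZ'$ satisfy $\alpha(P)+\beta(P)=1$ for all $P\in C^\circ(\Fbar)$, and assume that $\alpha$ takes each value only finitely often. Then there are a non-constant $y\in U$ and an automorphism $\theta$ of $\Fbar$ such that
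    \[
        \alpha(P)=\theta(y(P))\qquad\text{for all but finitely many }P.
    \]
\end{thm}

The proof shrinks exponents modulo $q^n-1$ by the box principle, a device known from bounds for the number of roots of sparse polynomials \cite{CFKLLS}.

\begin{proof}
    Write $\deg u$ for the degree of $u\in K$ as a map $C\to\bP^1$. This function is subadditive under sums, products and quotients. On the lattice $\Lambda\coloneqq U/\bF_q^\times$ it equals $\frac12\sum_v|v(u)|\deg v$, so it extends to a norm on $\Lambda_\bR$. We give the compact torus $\mathbb T\coloneqq(\Lambda_\bR/\Lambda)^2$ the induced maximum metric. By the box principle we can fix the following constants:
    \begin{itemize}
        \item an integer $T$ such that every $\xi\in\mathbb T$ has a multiple $t\xi$, with $1\leq t\leq T$, within distance $1/4$ of the origin;
        \item an integer $J$ such that among any $J+1$ points of $\mathbb T$, two are within distance $\varepsilon\coloneqq1/(12T)$ of each other.
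    \end{itemize}
    Let $Z$ be the finite set of points $P$ with $\alpha(P)\in\bF_{p^d}$ for some $d\leq J$. Let $Q=q^n$ be large and put $W\coloneqq C^\circ(\bF_Q)\smallsetminus Z$. By the Weil bound, $\#W>Q/2$. Choose $a,b\in U$ congruent to $\alpha,\beta$ modulo $(Q-1)$-th powers. They take the same values as $\alpha,\beta$ on $C^\circ(\bF_Q)$.

    We first represent a Frobenius twist of $\alpha$ on $W$ by a function of small degree. Consider the points $p^j(a,b)/(Q-1)\in\mathbb T$ for $0\leq j\leq J$. Two of them are within distance $\varepsilon$, say those for $j$ and $j+d$, where $1\leq d\leq J$. So there are $A,B\in U$ of degree at most $\varepsilon Q$ with
    \[
        A\equiv a^{p^j(p^d-1)},\qquad B\equiv b^{p^j(p^d-1)}\pmod{U^{Q-1}}.
    \]
    Let $P\in W$ and $s\coloneqq\alpha(P)^{p^j}$. Then $\beta(P)^{p^j}=1-s$, and therefore
    \[
        A(P)\,s=s^{p^d},\qquad B(P)\,(1-s)=1-s^{p^d}.
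    \]
    Adding these gives $(A(P)-B(P))\,s=1-B(P)$. If $A(P)=B(P)$, both values would be $1$, and $s$ would lie in $\bF_{p^d}$, contrary to $P\notin Z$. Hence the function $R\coloneqq(1-B)/(A-B)\in K$ is defined and satisfies
    \begin{equation}
    \label{eq:R}
        \deg R\leq3\varepsilon Q,\qquad R(P)=\alpha(P)^{p^j}\quad\text{for all }P\in W.
    \end{equation}

    Next we show that $R$ solves the unit equation. By the choice of $T$, there are $1\leq t\leq T$ and $A',B'\in U$ of degree at most $Q/4$ which are congruent to $a^{tp^j}$ and $b^{tp^j}$ modulo $U^{Q-1}$. The functions $R^t-A'$ and $(1-R)^t-B'$ vanish on $W$ and have degree at most $3\varepsilon TQ+Q/4=Q/2$. They are therefore zero, so $R$ and $1-R$ lie in $U$.

    For large $Q$ the function $R$ is non-constant, since $\alpha$ takes values in $\bF_q$ only finitely often. Write $R=y^{p^i}$ with $y\notin K^p$. The map $y\colon C\to\bP^1$ is separable and $y^{-1}\{0,1,\infty\}\subseteq S$. As in Mason's theorem \cite{Mas84}, the Riemann--Hurwitz formula gives
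    \[
        \deg y\leq2g(C)-2+\sum_{v\in S}\deg v.
    \]
    Thus $y$ lies in a finite subset of $U$ which does not depend on $Q$.

    By \eqref{eq:R}, we have found for every large $n$ an element $y_n$ of this finite set and an integral power $\theta_n$ of Frobenius such that $\alpha(P)=\theta_n(y_n(P))$ on $C^\circ(\bF_{q^n})\smallsetminus Z$. Let $n$ run through the factorials, and pass to a subsequence along which $y_n=y$ is constant and $\theta_n$ converges to some $\theta$ in the compact group $G_{\bF_p}$. Then $\alpha(P)=\theta(y(P))$ for all $P\in C^\circ(\Fbar)\smallsetminus Z$.
\end{proof}

\section{Constructing the field embedding}
\label{sec:reconstruction}

The automorphism in Theorem~\ref{thm:unit-equation} depends a priori on the equation. The following lemma removes this dependence.

\begin{lemma}
\label{lem:frobenius}
    Let $\theta$ be an automorphism of $\Fbar$ whose graph is not Zariski dense in the plane. Then $\theta$ is an integral power of Frobenius.
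\end{lemma}

\begin{proof}
    On $\Fbar^\times$, the map $\theta$ is $z\mapsto z^u$ for a unit $u\in\bZ'$. The Zariski closure of its graph is a proper algebraic subgroup of $\bG_m^2$, so it is killed by a non-trivial character. Hence $mu=m'$ for integers $m,m'$ which are not both zero. As $u$ is a unit at every $\ell\neq p$, this forces $u=\pm p^i$ with $i\in\bZ$. The sign is positive because inversion is not additive on $\Fbar$.
\end{proof}

\begin{thm}
\label{thm:reconstruction}
    If every place of $K$ belongs to $\Sigma_\varphi$, then $\varphi$ is geometric, and $\iota$ is unique up to an integral power of Frobenius.
\end{thm}

\begin{proof}
    We view the elements of $\Kbar$ and $\Lbar$ as $\bP^1(\Fbar)$-valued functions on places. Here ``almost all $\bar v$'' means all places of $\Kbar$ except those above a finite set of places of $K$.

    Let $f\in\Lbar\smallsetminus\Fbar$, and choose a restriction $G_{K'}\to G_{L'}$ of $\varphi$ with $f\in L'$. It respects all decomposition groups. By Theorem~\ref{mainthm:fibres}, the set $S$ of places $v$ of $K'$ with $f(v)\in\{0,1,\infty\}$ is finite. By the same theorem and Lemma~\ref{lem:kummer}, the classes $\alpha=\kappa(f)$ and $\beta=\kappa(1-f)$ satisfy the hypotheses of Theorem~\ref{thm:unit-equation}. We obtain $y\in\Kbar\smallsetminus\Fbar$ and $\theta\in G_{\bF_p}$ with
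    \begin{equation}
    \label{eq:representation}
        f(\varphi(\bar v))=\theta(y(\bar v))\qquad\text{for almost all }\bar v.
    \end{equation}

    We claim that the class of $\theta$ modulo integral powers of Frobenius is the same for all triples $(f,y,\theta)$ satisfying \eqref{eq:representation}. Let $(f',y',\theta')$ be a second triple and put $\eta\coloneqq\theta^{-1}\theta'$. Let $\Phi$ and $\Psi$ be irreducible polynomials over $\bF_p$ with $\Phi(f,f')=0$ and $\Psi(y,y')=0$. For almost all $\bar v$ we have
    \[
        \Phi\bigl(y(\bar v),\eta(y'(\bar v))\bigr)=0,\qquad\Psi\bigl(y(\bar v),y'(\bar v)\bigr)=0.
    \]
    Since all four functions are non-constant, the curves $\Phi=0$ and $\Psi=0$ are quasi-finite over both axes. So the pairs $(y'(\bar v),\eta(y'(\bar v)))$ lie on a curve. The values $y'(\bar v)$ cover all but finitely many elements of $\Fbar$, and the claim follows from Lemma~\ref{lem:frobenius}.

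    As $\Kbar$ is perfect, we may absorb powers of Frobenius into $y$ and use one $\theta$ for all $f$. For $f\in\Fbar$, equation \eqref{eq:representation} holds with $y=\theta^{-1}(f)$. In all cases $y$ is determined by $f$, and we set $\iota(f)\coloneqq y$. By this uniqueness, $\iota\colon\Lbar\to\Kbar$ is additive and multiplicative. It is an isomorphism, since both fields are algebraically closed of transcendence degree one over $\bF_p$.

    Let $g\in G_K$. The elements $g$ and $\varphi(g)$ induce the same automorphism $\bar g$ of $\Fbar$, and $\bar g$ commutes with $\theta$. By \eqref{eq:places-equivariant}, for almost all $\bar v$ we have
    \[
        (\varphi(g)f)(\varphi(g\bar v))=\bar g\bigl(f(\varphi(\bar v))\bigr)=\theta\bar g(y(\bar v))=\theta\bigl((gy)(g\bar v)\bigr).
    \]
    This says that $\iota(\varphi(g)f)=g\,\iota(f)$, so $\varphi$ is geometric.

    Finally, let $\iota'$ be any isomorphism satisfying \eqref{eq:equivariant}. The pullback of $\bar v$ along $\iota'$ is fixed by $\varphi(D_v)$, so it equals $\varphi(\bar v)$. Thus \eqref{eq:representation} holds for all $f$ with $\iota'(f)$ in place of $y$ and $(\iota'|_{\Fbar})^{-1}$ in place of $\theta$. By the claim, $\iota'$ differs from $\iota$ by an integral power of Frobenius.
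\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:criteria}]
    If $\varphi$ is geometric, we may assume that $\iota(L)\subseteq K$. Then \ref{item:all} is clear, and \ref{item:compatible} holds because $\varphi^*V_\ell E$ is the Tate module of the base change of $E$ along $\iota$. By Chebotarev's theorem, \ref{item:all} implies \ref{item:thick}. Each of \ref{item:thick} and \ref{item:compatible} implies \ref{item:all} by Theorem~\ref{thm:all-places}. The implication \ref{item:all}$\Rightarrow$\ref{item:geometric} and the uniqueness are Theorem~\ref{thm:reconstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor:sparse}]
    In case (i) we have $\Fr(\Sigma_\varphi)=G_K$. In case (ii), let $\Sigma\subseteq\Sigma_\varphi$ be the subset of places of even degree, and let $\delta>0$ be its upper density. By Chebotarev's theorem, in each finite quotient of $G_K$ the elements which are Frobenius at infinitely many places of $\Sigma$ make up a proportion at least $\delta$. Their preimages form a decreasing family of closed sets with intersection $\Fr(\Sigma)\subseteq G_{K\bF_{p^2}}$, which thus has measure at least $\delta$. In both cases $\Sigma_\varphi$ is thick, and Theorem~\ref{mainthm:criteria} applies. Injectivity follows from \eqref{eq:equivariant}.
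\end{proof}

\begin{rem}
\label{rem:what-remains}
    Thickness is used at a single point, namely in Proposition~\ref{prop:elliptic-curve}, to compare the representations $\varphi^*V_\ell E_x$ for different $\ell$. For arbitrary $\varphi$, Lemma~\ref{lem:local-structure} shows that each of them is unramified almost everywhere, so each belongs to some compatible system by Theorem~\ref{thm:drinfeld}\ref{item:companions}. These systems agree at almost all places of the infinite set $\Sigma_\varphi$. What is missing for Conjecture~\ref{conj:hom} is their agreement at the remaining places.
\end{rem}

\end{document}
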